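# Gargantuan chaotic triples at high angular momentum: the limiting distribution of amplification factors

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical reversibility tests show that the fraction of equal-mass triples that magnify a Planck length to their own size rises with the angular momentum $L$. It reaches about 30 percent for supermassive black holes and about 50 percent for the smallest systems. Here we derive the irreversible fraction from Newton's equations in the limit of large $L$. We treat temporarily captured equal-mass triples in three dimensions, without assuming random phases or ergodicity. We prove that a triple making $N$ excursions has an amplification factor $A$ with $\ln A\simeq(1+\tfrac32N)\kappa L^3$, where $\kappa=2187\sqrt3/16$ in Hénon units, and we find the limiting distribution of $N$ in closed form. At every fixed precision the irreversible fraction tends to 100 percent. Its dependence on precision is an explicit staircase that falls off as $(L^3/\ln A)^{1/2}$, rather than the power law fitted at low angular momentum.

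## 1 Introduction

Encounters between a binary and a single body occur in star clusters, galactic nuclei and planetary systems. Many of them produce a temporary triple, whose fate is highly sensitive to its initial conditions. This sensitivity is measured by the amplification factor $A$, the growth of a small perturbation over the life of the triple.

Boekholt, Portegies Zwart & Valtonen (2020) found that about 5 percent of supermassive black hole triples without angular momentum magnify a Planck length to the size of the system. Boekholt & Portegies Zwart (2023, hereafter BPZ) varied the angular momentum up to $L=0.19$. They obtained about 30 percent for black holes and 50 percent for dust grains, and fitted the irreversible fraction by a power of the precision. Their measurements leave open how far the fraction can rise and which law governs it.

The analytical theory of such triples rests on statistical assumptions. Heggie (1975) and Roy & Haddow (2003) computed the energy exchanged in a distant passage to first order. Treating successive phases as random gives a random walk in energy, as used for comets (Hammersley 1961) and for triples (Mushkin & Katz 2020). The related Kepler map (Petrosky 1986) explains the nearly linear relation between lifetime and Lyapunov time (Urminsky & Heggie 2009; Shevchenko 2010).

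Rigorous work at large angular momentum has established that chaotic orbits exist. This was done for the restricted circular problem (Guardia, Martín & Seara 2016), the restricted isosceles problem (Guardia et al. 2021) and the full planar problem (Guardia et al. 2022). Those results do not give the fraction of orbits with a given amplification.

In this paper we determine that fraction as $L\to\infty$, for three equal masses in space. The randomness of the phases is part of what we prove. Sec. 2 defines the ensemble, Sec. 3 states and proves the result, and Sec. 4 discusses its consequences and limits.

## 2 Methods

### 2.1 Initial conditions

We use Hénon units, with $G=1$, three masses $m=1/3$ and total energy $E=-1/4$. Let $\mathbf r,\mathbf R$ be the Jacobi vectors, with momenta $\mathbf p,\mathbf P$ and reduced masses $\mu_1=1/6$, $\mu_2=2/9$. Then

$$H=\frac{p^2}{2\mu_1}-\frac{m^2}{r}+E_o+W,\qquad E_o=\frac{P^2}{2\mu_2}-\frac{\mu_2}{R},$$

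$$W=m^2\left(\frac2R-\frac1{|\mathbf R+\mathbf r/2|}-\frac1{|\mathbf R-\mathbf r/2|}\right).$$

At $E_o=0$ the binary has semi-major axis $a=2/9$ and mean motion $\omega_0=9\sqrt3/2$. An outer parabola with angular momentum $L$ is given by

$$R_0=\tfrac12(h^2+\chi^2),\qquad t=\tfrac12h^2\chi+\tfrac16\chi^3,\qquad h=9L/2 .$$

The radius $R_0$ vanishes at the complex times $\pm i\tau$, where $\tau=h^3/3$. Our small parameter is

$$\delta=e^{-\omega_0\tau}=e^{-\kappa L^3},\qquad \kappa=\frac{2187\sqrt3}{16}\approx236.7 .$$

We fix the total angular momentum $L$ and take all trajectories on which the third body arrives from infinity with $0<E_o<L^{-5}$. They are weighted by their Liouville flux, and all eccentricities, inclinations and phases are included. A *passage* is a visit to the region $R\le L^3$. Our ensemble consists of the captured trajectories, which make at least two passages. We write $N\ge1$ for the number of *excursions* between passages.

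The lifetime $T$ runs from the first to the last moment at which $R\le L^3$ and $r\ge1/10$. The second condition keeps the end points away from binary collisions. The amplification factor $A$ is the norm of the derivative of the flow over this interval, in Cartesian centre-of-mass coordinates. If $N=\infty$ we set $A=T=\infty$.

The flow is symplectic, so the backward amplification equals $A$ up to a constant factor. The irreversible fraction at precision $1/A_0$ is therefore defined as

$$f_{\rm irr}(A_0)=\Pr(A>A_0).$$

### 2.2 Analytical setup

Below, $C$ and $c$ are positive constants independent of $L$. The number $\eta>0$ is fixed but arbitrarily small, and estimates hold for sufficiently large $L$.

We describe the outer orbit by canonical elements. These are $E_o$, the time $t$ since pericentre, and a set $Y$ comprising the angular momentum $L_o$, one of its components, and their conjugate angles. We choose axes in which the outer orbit is initially polar, so that $Y$ is regular.

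For the binary we use Kustaanheimo–Stiefel (1965) variables $u,v\in\mathbb R^4$. They satisfy $r=|u|^2$, $4rp^2=|v|^2$ and $u\cdot\mathsf Jv=0$, where $\mathsf J$ is a fixed orthogonal antisymmetric matrix. Following the approach of Féjoz (2001), we put $\Omega=[8\mu_1(E_o-E)]^{1/2}$ and make the canonical substitution

$$u\to\Omega^{-1/2}u,\qquad v\to\Omega^{1/2}v,\qquad t\to t-\frac{u\cdot v}{4(E_o-E)}.$$

The motion is then the flow $\Phi^\sigma$, on its zero level, of

$$\mathcal K=\frac{2\mu_1r}{\Omega}(H-E)=I-\Lambda(E_o)+\mathcal W, \tag{1}$$

$$I=\frac{|u|^2+|v|^2}4,\qquad\Lambda=\frac{2\mu_1m^2}\Omega,\qquad\mathcal W=\frac{2\mu_1rW}\Omega .$$

Physical time advances by $2\mu_1r\,d\sigma/\Omega$, and $-\Lambda'=1/\omega(E_o)$, where $\omega$ is the inner mean motion. The flow $\rho_\theta$ of $I$ advances the binary along its orbit. It is linear, and $\rho_{2\pi}=-1$ is a symmetry of $\mathcal K$.

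We write $z=(u,v,Y)$. The shape, orientation and phase of the binary, measured in the frame of the outer orbit, are encoded in

$$\xi=\frac{(u+\mathsf Jv,\;u-\mathsf Jv)}{2\sqrt I}\in\mathbb S=S^3\times S^3 .$$

Put $t_1=L^{16/5}$ and $\langle t\rangle=L^3+|t|$. Let $T_o(y)=2\pi(9y)^{-3/2}$ be the outer period at energy $-y$. We work on complex polydiscs with radii $c\langle t\rangle$ in $t$, $c\langle t\rangle^{-2/3}$ in $E_o$, and $1$ in $z$. Their centres have $z$ in a fixed large complex ball, with $L_o$ measured from $L$. They lie in one of the following zones:

- the *passage zone*: $E_o=0$, $|{\rm Re}\,t|\le2t_1$, $|{\rm Im}\,t|\le(1-\eta)\tau$;
- the two *far zones*: $t$ and $E_o$ real, with $t_1/2\le\pm t\le\frac23T_o(|E_o|)$.

Rescale each centre by Kepler's similarity so that $\langle t\rangle=1$. The rescaled centres lie in a compact set on which $R\ne0$, so Kepler's equation is uniformly solvable near them. Hence $|R|$ and the norm of $\mathbf R$ are both comparable to $\langle t\rangle^{2/3}$ on the polydiscs. Since $W=O(R^{-3})$,

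$$|\mathcal W|\le C\langle t\rangle^{-2}. \tag{2}$$

Cauchy's estimate now gives, in the frame rotating with $\rho_\sigma$,

$$\frac{dt}{d\sigma}=\frac1{\omega(E_o)}+O(\langle t\rangle^{-4/3}),\qquad\frac{dE_o}{d\sigma}=O(\langle t\rangle^{-3}),\qquad\frac{dz}{d\sigma}=O(\langle t\rangle^{-2}). \tag{3}$$

Over a passage or an excursion, the three error terms integrate to $O(L^{-1})$, $O(L^{-6})$ and $O(L^{-3})$.

### 2.3 Excursions

We call a quantity *negligible* if it is $O(e^{-ct_1})$. It stays negligible when multiplied by any fixed power of $1/\delta$. The first lemma is Neishtadt's (1984) averaging, with weights.

**Lemma 1.** *In each far zone, on slightly smaller polydiscs, an exact canonical transformation replaces $\mathcal W$ by a $\rho$-invariant function $\overline{\mathcal W}$ obeying (2), plus a negligible remainder. It moves $t,E_o,z$ by $O(\langle t\rangle^{-4/3})$, $O(\langle t\rangle^{-3})$, $O(\langle t\rangle^{-2})$, and it respects the symmetries of $\mathcal K$.*

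*Proof.* Use the norm $\|f\|=\sup\langle t\rangle^2|f|$. Suppose $\mathcal K=I-\Lambda+g+f$, with $g$ invariant under $\rho$ and $\|g\|,\|f\|\le C$. Let $\bar f$ be the $\rho$-average of $f$, and solve $\{I,\Gamma\}=\bar f-f$ with $\|\Gamma\|\le C\|f\|$. The time-one map of $\Gamma$ replaces $g$ by $g+\bar f$.

The new remainder consists of brackets of $\Gamma$ with $\Lambda$, $g$, $f$ and $\bar f$. If the polydiscs shrink by a fraction $\ell$, its norm is at most

$$C\left[(\ell t_1)^{-1}+(\ell t_1)^{-2}\right]\|f\|.$$

With $\ell=B/t_1$ and $B$ a large constant, each step halves the remainder, and we can take $ct_1$ steps. The norms of the generators have a bounded sum, which gives the displacement bounds. Every step commutes with the symmetries. ∎

In the far zones we use the new variables, and define the *adiabatic outer energy* $\mathcal E$ by $\Lambda(\mathcal E)=I$. Its rate of change is negligible, and $\mathcal E=E_o+O(\langle t\rangle^{-2})$ on $\mathcal K=0$.

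Let $\Sigma_\pm$ be the sections $t=\pm t_1$, with coordinates $z$. The flux on $\Sigma_-$ is $d^4u\,d^4v\,dY$. The bilinear constraint turns $d^4u\,d^4v$ into a multiple of $I^2dI\,d\xi$, and fixing $L$ eliminates $L_o=L+O(1)$. For small $\mathcal E$ the flux is thus proportional to

$$(1+o(1))\,d\mathcal E\,d\xi, \tag{4}$$

where $d\xi$ is the uniform measure on $\mathbb S$.

**Lemma 2.** *Let $\Theta(\mathcal E)=\omega(\mathcal E)T_o(-\mathcal E)$ and $\delta^3\le-\mathcal E^*\le\delta^{0.9}$. A complex state on $\Sigma_+$ with $|\mathcal E-\mathcal E^*|\le C|\mathcal E^*|^{5/2}$ returns to $\Sigma_-$ after a fictitious time $\vartheta$, with*

$$\mathcal E\to\mathcal E+O(|\mathcal E^*|^3),\qquad z\to\rho_\vartheta\big(z+O(L^{-3})\big),\qquad\vartheta=\Theta(\mathcal E)-2\omega_0t_1+O(L^{-1}).$$

*A real state on $\Sigma_+$ with $\delta^3\le\mathcal E\le2L^{-5}$ escapes.*

*Proof.* Integrate (3) in real $\sigma$ until ${\rm Re}\,t=T_o(-\mathcal E^*)/2$. There we pass to the other far zone by replacing $t$ with $t-T_o(-E_o)$. At that point $E_o-\mathcal E=O(|\mathcal E^*|^3)$, and the two transformations of Lemma 1 change $I$ by the same order.

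It follows that $T_o(-E_o)=T_o(-\mathcal E)+O(|\mathcal E^*|^{1/2})$, which has a bounded imaginary part. Continue in real $\sigma$, and land on $\Sigma_-$ with a bounded complex step. Summing (3) gives the formulae.

If $\mathcal E\ge\delta^3$, follow the orbit to $t=T_o(\mathcal E)/2$. There $R$ is of order $1/\mathcal E$ and $E_o=\mathcal E(1+o(1))$. While $E_o>0$ the body recedes almost radially, and the tidal force $O(R^{-4})$ changes $E_o$ by only $O(\mathcal E^3)$. So $E_o$ stays positive. ∎

By time reversal, the incoming trajectories are those with $\mathcal E>0$ on $\Sigma_-$, up to a set of flux $O(\delta^3)$.

## 3 Results

We state the main result in Sec. 3.1. In Sec. 3.2 we show that a passage changes the outer energy by a sinusoid of amplitude $\delta^{1+o(1)}$. In Sec. 3.3 we show that successive phases become independent, and in Sec. 3.4 we compute amplification factors and lifetimes.

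### 3.1 Reversibility test

**Theorem.** *As $L\to\infty$, the following hold for the captured triples.*

*(i) For every $n\ge1$, with $J_0$ the Bessel function,*

$$\Pr(N\ge n)\to p_n=\frac1n\int_0^\infty\frac{1-J_0(k)^n}{k^2}\,dk .$$

*(ii) In probability,*

$$\frac{\ln A}{\kappa L^3}-\Big(1+\frac32N\Big)\to0,\qquad\frac{\ln T}{\kappa L^3}\to\frac32 .$$

*(iii) With probability tending to one, some perturbation of the initial state of size $A^{-1+o(1)}$ changes the number of excursions.*

The integral in (i) is the mean distance covered by a planar random walk with $n$ unit steps (Borwein et al. 2011). In particular $p_1=1$, $p_2=2/\pi$ and $p_n\sim\frac12\sqrt{\pi/n}$.

Now take $A_0=\exp(x\kappa L^3)$, with $x$ not one of $\frac52,4,\frac{11}2,\dots$ The theorem gives $f_{\rm irr}(A_0)\to p_n$, where $n$ is the smallest positive integer with $1+\frac32n>x$:

| $x=\ln A_0/(\kappa L^3)$ | limit of $f_{\rm irr}$ |
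|---|---|
| below $5/2$ | 100% |
| $5/2$ to $4$ | 63.7% |
| $4$ to $11/2$ | 52.5% |
| $11/2$ to $7$ | 45.0% |
| large | $\sim\sqrt{3\pi/(8x)}$ |

Any fixed $A_0$ eventually falls in the first row. **At every fixed precision, including the Planck length, the irreversible fraction therefore tends to 100 percent.** By (iii), a perturbation of that size can decide whether the triple dissolves at a given passage.

### 3.2 Energy exchange during a passage

Let $\mathcal P:\Sigma_-\to\Sigma_+$ be the passage map, and mark its output with primes.

**Lemma 3.** *For complex states with $|\mathcal E|\le2L^{-5}$, the passage takes a fictitious time $\vartheta=2\omega_0t_1+O(L^{-1})$, and*

$$z'=\rho_\vartheta\big(z+O(L^{-3})\big),\qquad|\mathcal E'-\mathcal E|\le\delta^{1-\eta}.$$

*At fixed $L$ there is a function $F$ on $\mathbb S$, with $F\circ\rho_\theta=e^{i\theta}F$, such that*

$$\mathcal E'=\mathcal E+{\rm Re}\,F(\xi)+O(\delta^{3/2})\qquad\text{for }|\mathcal E|\le\delta^{0.9}. \tag{5}$$

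*On a fixed complex neighbourhood of $\mathbb S$, $F$ is holomorphic with $|F|\le\delta^{1-\eta}$, and (5) holds with ${\rm Re}\,F$ continued analytically.*

*Proof.* The statements about $\vartheta$ and $z'$ follow from (3). Fix $y\in\Sigma_-$ and put $f(\theta)=\rho_{-\theta}\mathcal P(\rho_\theta y)$. This function is $2\pi$-periodic, and it is holomorphic and bounded for $|{\rm Im}\,\theta|\le1$.

*Oscillating part.* We trade a complex inner phase for a complex outer time, as in the standard theory of exponentially small splitting (Fontich & Simó 1990). Let $\bar\Phi$ be the flow of $-\Lambda+\overline{\mathcal W}$. In the far zones, for bounded $s$,

$$\Phi^s=\rho_s\bar\Phi^s\quad\text{up to negligible errors}. \tag{6}$$

Let $\sigma_1$ be the multiple of $4\pi$ nearest to $2\omega_0t_1$, and define

$$\gamma(\theta)=\Phi^{\sigma_1}\bar\Phi^{-\theta}y,\qquad|{\rm Re}\,\theta|\le4\pi,\quad|{\rm Im}\,\theta|\le(1-2\eta)\kappa L^3 .$$

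The flow $\bar\Phi^{-\theta}$ shifts $t$ by $-\theta/\omega_0+o(1)$. By (3), the subsequent flow in real $\sigma$ stays in the passage zone. So $\gamma$ is holomorphic, and its $z$-component is bounded.

Choose $s(\theta)=\theta+O(1)$ so that $\bar\Phi^s\gamma$ has $t=t_1$, and set $\tilde f=\rho_{s-\theta}\bar\Phi^s\gamma$. This is a bounded holomorphic function on the rectangle. By (6), it has two properties, both up to negligible errors.

- For real $\theta$, the points $\rho_\theta y$, $\bar\Phi^{-\theta}y$ and $\gamma(\theta)$ lie on one trajectory. Hence $\tilde f=f$.
- Since $\rho_{2\pi}$ is a symmetry, $\gamma(\theta+2\pi)=\bar\Phi^{-2\pi}\gamma(\theta)$. Hence $\tilde f(\theta+2\pi)=\tilde f(\theta)$.

The errors stay negligible because, by Cauchy's estimate, all these maps have derivatives bounded by a power of $L$. Shifting the contour bounds the Fourier coefficients of $f$, and those of $\mathcal E'=\mathcal E(f)$, by

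$$C\min\big(e^{-|k|},\ \delta^{(1-2\eta)|k|}+\text{negligible}\big),\qquad k\neq0 .$$

Thus $df/d\theta=O(\delta^{1-2\eta})$, and the harmonics with $|k|\ge2$ sum to $O(\delta^{2-4\eta})$.

*Mean part.* Let $\alpha$ be the sum of $\frac12(v\cdot du-u\cdot dv)$ and the canonical one-form of $Y$. The loop $\rho_\theta y$, $0\le\theta\le4\pi$, has action $\oint\alpha=4\pi I$. By Poincaré's integral invariant, its image $\rho_\theta f(\theta)$ has the same action:

$$4\pi I=\int_0^{4\pi}I(f(\theta))\,d\theta+\oint_f\alpha .$$

This identity extends analytically to complex $y$. Its last term is the area of a loop of length $O(\delta^{1-2\eta})$, so it is $O(\delta^{2-4\eta})$. The mean of $\mathcal E'-\mathcal E$ over $\theta$ is therefore also $O(\delta^{2-4\eta})$.

Define $F$ as twice the coefficient of $e^{i\theta}$ in $\mathcal E'$ at $\mathcal E=0$. By rotational symmetry it depends only on $\xi$ and $L$. For $|\mathcal E|\le\delta^{0.9}$, Cauchy's estimate shows that this coefficient changes by $O(L^5\delta^{1.9-2\eta})$. Renaming $\eta$ completes the proof. ∎

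We also need a lower bound on $F$, and it suffices to obtain it at one point. Let $\xi_*$ describe a radial binary perpendicular to the outer orbital plane. The restricted version of this isosceles configuration was studied by Guardia et al. (2021).

**Lemma 4.** *There is a constant $c_*>0$ such that $|F(\xi_*)|=(c_*+o(1))L^{-3/2}\delta$.*

*Proof.* The isosceles states form an invariant family, which Lemma 1 preserves. On it $L_o=L$, the outer longitude decouples, and

$$W=\frac{2m^2}{R}-\frac{2m^2}{\sqrt{R^2+r^2/4}}=\frac{m^2r^2}{4R^3}\big(1+O(R^{-2})\big).$$

Take $\mathcal E=0$. We continue $\gamma(\theta)$ to all heights $0\le{\rm Im}\,t\le\tau-d$, where $e^{-\omega_0d}=L^{-3/4}$.

*Coordinates near the singularity.* Measure time $\hat t$ from the complex collision of the outer Kepler orbit. In terms of Stumpff functions $c_j$ of argument $-2E_o\chi^2/\mu_2$,

$$R=ih\chi c_1+\chi^2c_2,\qquad\hat t=ih\chi^2c_2+\chi^3c_3 .$$

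The pair $(\hat t,E_o)$ is canonical. For $|E_o|\ll L^{-2}$ we have $\hat t=t-i\tau+O(L^5E_o)$.

Write $s=|\hat t|$. For $E_o=0$ and $-\tau\le{\rm Im}\,\hat t<0$, these formulae give $|\chi|^2\le Cs/L$ and $|R|^2\ge cLs$, and $|\chi R|$ is comparable to $s$. For $s\ge d$, the implicit function theorem then gives

$$|\mathcal W|\le C(Ls)^{-3/2} \tag{7}$$

on polydiscs of radii $cs$ in $\hat t$ and $c/(1+s/L)$ in $E_o$.

*First-order term.* Along the unperturbed motion, the quadrupole changes $E_o$ by

$$M=-\frac{m^2}4\int r(t)^2\,\partial_tR_0(t+t_0)^{-3}\,dt=\frac{m^2}4\sum_kik\omega_0\,b_kQ_k\,e^{-ik\omega_0t_0}.$$

Here $t_0=-\theta/\omega_0$ plus a real constant, and $Q_k=\int R_0^{-3}e^{ik\omega_0t}dt$. The $b_k$ are the Fourier coefficients of $r^2$ on the radial orbit. They are bounded, and $b_1=-2a^2J_1(1)\neq0$.

Move the contour to distance $1$ from the singularity. This gives $|Q_k|\le CL^{-3/2}e^{-|k|\omega_0(\tau-1)}$, and hence $|M|\le CL^{-9/4}$ at all the heights considered. On that contour $R_0^2\sim2ih\hat t$, so dominated convergence and Hankel's integral give

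$$Q_1=\big(4\sqrt{\pi\omega_0}+o(1)\big)(9L)^{-3/2}\delta. \tag{8}$$

*Error.* Let $\hat t_0(\sigma)$ be the unperturbed time, and now put $s=|\hat t_0|\le2t_1$. We assume, and will recover, the bound

$$|E_o|\le C_1\big[(Ls)^{-3/2}+L^{-9/4}\,\mathbf 1({\rm Re}\,\hat t_0>0)\big]. \tag{9}$$

It keeps the orbit inside the polydiscs of (7), because $|E_o|(1+s/L)=O(L^{-1/20})$. Integrating the Cauchy estimates from (7), the co-rotating inner variables change by $O(L^{-3/2})$, and

$$\hat t-\hat t_0=O\big(L^{-9/10}+L^{-9/4}s\big).$$

Therefore $dE_o/d\sigma$ differs from its unperturbed quadrupole value by at most

$$C(Ls)^{-3/2}s^{-1}\Big[\frac{|\hat t-\hat t_0|}s+|E_o|\Big(1+\frac sL\Big)+L^{-3/2}+\frac1{Ls}\Big].$$

The integral of this expression is $O(L^{-12/5})$.

For ${\rm Re}\,\hat t_0\le0$, integrating $|dE_o/d\sigma|\le C(Ls)^{-3/2}s^{-1}$ gives $|E_o|\le C(Ls)^{-3/2}$. For ${\rm Re}\,\hat t_0>0$, we subtract the remaining tail from $M$ and find

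$$|E_o|\le|M|+C(Ls)^{-3/2}+O(L^{-12/5}).$$

If $C_1$ is large, both bounds improve on (9). By continuity, (9) holds throughout.

The orbit ends with $|E_o|=O(L^{-9/4})\ll t_1^{-2/3}$, which is inside the far zone. Thus $\mathcal E(\gamma(\theta))$ is holomorphic, is periodic up to negligible errors as before, and equals $M+O(L^{-12/5})$. We compute its first Fourier coefficient at height $\tau-d$. The error contributes $O(L^{-12/5+3/4}\delta)=o(L^{-3/2}\delta)$, and (8) gives the claim. ∎

The shape of the binary changes by $O(L^{-3})$ per passage. The next lemma shows that this does not alter the amplitude of the kick for most captured triples. Norms refer to the measure $d\xi$.

**Lemma 5.** *We have $\|F\|_1=\delta^{1+o(1)}$. For fixed $C$, let $V(\xi)$ be the supremum of $|F(\xi')-F(\xi)|$ over complex $\xi'$ with $|\xi'-\xi|\le CL^{-3}$. Then $\|V\|_1=o(\|F\|_1)$.*

*Proof.* By Lemma 3, the expansion of $F$ in spherical harmonics converges geometrically. Its truncation $F_D$ at degree $D$ has error $O(\delta^{1-\eta}e^{-cD})$ on a complex neighbourhood of $\mathbb S$, with $c$ independent of $\eta$. Take $D=\lceil3\eta\kappa L^3/c\rceil$, so that the error is $O(\delta^{1+2\eta})$.

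View $\mathbb S$ as the group $SU(2)\times SU(2)$, with unit left-invariant vector fields $X_1,\dots,X_6$. They preserve the degree, and their orbits are circles. Bernstein's inequality on these circles gives $\|X_jF_D\|_p\le D\|F_D\|_p$ for $p=1$ and $p=\infty$.

The case $p=\infty$ implies $\|F_D\|_1\ge cD^{-6}\|F_D\|_\infty$. By Lemma 4 this exceeds $\delta^{1+\eta}$, which proves the first claim.

For the second, expand $F_D(\xi\exp\sum a_jX_j)$ in its Taylor series, with complex $a_j=O(L^{-3})$. Applying the case $p=1$ to each term gives

$$\|V\|_1\le\big(e^{C'DL^{-3}}-1\big)\|F_D\|_1+O(\delta^{1+2\eta})=O(\eta)\|F\|_1 .$$

Since $\eta$ is arbitrary, the claim follows. ∎

By Markov's inequality, there is a $\rho$-invariant set $\mathcal G\subset\mathbb S$ carrying a fraction $1-o(1)$ of $\int|F|\,d\xi$, on which $|F|=\delta^{1+o(1)}$ and $V=o(|F|)$ uniformly.

By (4), (5) and Lemma 3, the capture flux at a given $\xi$ is at most a constant times $|F(\xi)|+O(\delta^{3/2})$. States outside $\mathcal G$ thus contribute $o(\|F\|_1)$, and we may discard them.

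### 3.3 Rate of divergence from passage to passage

Fix an incoming $\xi_0\in\mathcal G$, put $b=|F(\xi_0)|$, and vary the incoming energy $\mathcal E_0\in(0,2b)$. Number the passages from $0$, and let $\mathcal E_{k+1}$ be the energy on $\Sigma_+$ after passage $k$. Let $\varphi_k$ be $\arg F(\xi_0)$ plus the fictitious time from the start of passage $0$ to the start of passage $k$.

For any fixed number of passages, Lemmas 2, 3 and 5 give

$$\mathcal E_{k+1}=\mathcal E_k+b\,(\cos\varphi_k+o(1)),\qquad\varphi_{k+1}=\varphi_k+\Theta(\mathcal E_{k+1})+o(1). \tag{10}$$

This holds for complex orbits too, provided the phases have bounded imaginary parts and the energies obey the conditions of Lemma 2.

Fix $n$ and $\beta>0$. Call a real value $\mathcal E_0^*$ *regular* if its orbit has $\mathcal E_k^*\le-\beta b$ for $1\le k\le n$, and $|\sin\varphi_k^*|\ge\beta$ for $1\le k<n$. Define

$$\Delta_1=\frac1{|\Theta'(\mathcal E_1^*)|},\qquad\Delta_{k+1}=\frac{\Delta_k}{b\,|\sin\varphi_k^*|\,|\Theta'(\mathcal E^*_{k+1})|}.$$

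Since $|\Theta'|$ is comparable to $|\mathcal E|^{-5/2}$,

$$\Delta_k=\delta^{1+3k/2+o(1)}. \tag{11}$$

**Lemma 6.** *Let $\mathcal E_0^*$ be regular and $1\le k\le n$. On the complex disc $|\mathcal E_0-\mathcal E_0^*|\le10\Delta_k$, the orbit is holomorphic through passage $k$. The quantities $\varphi_j$ for $j<k$ and $\mathcal E_j/b$ for $j\le k$ vary by $o(1)$, while*

$$\varphi_k=\varphi_k^*\pm\frac{\mathcal E_0-\mathcal E_0^*}{\Delta_k}+o(1). \tag{12}$$

*Proof.* Apply Cauchy's estimate to (5) on a disc of radius $b$. It gives $d\mathcal E_1/d\mathcal E_0=1+o(1)$ near $\mathcal E_0^*$. Lemma 2 then applies on the disc of radius $10\Delta_1$, and linearising $\Theta$ gives (12) for $k=1$.

Suppose the statement holds for $k$. On the $k$th disc, (10) gives

$$\mathcal E_{k+1}=\mathcal E_k^*+b\cos\big(\varphi_k^*\pm(\mathcal E_0-\mathcal E_0^*)/\Delta_k\big)+o(b),$$

with a holomorphic error. By (11) the next disc is much smaller. On it, Cauchy's estimate gives

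$$\frac{d\mathcal E_{k+1}}{d\mathcal E_0}=\mp\frac b{\Delta_k}\big(\sin\varphi_k^*+o(1)\big).$$

So $\mathcal E_{k+1}$ varies there by $O(|\mathcal E^*_{k+1}|^{5/2})$, and $\varphi_k$ varies by $o(1)$. Lemma 2 applies again, and linearising $\Theta$ gives (12) for $k+1$. ∎

*Proof of (i).* Stretching of this kind produces independent phases, as it does in the standard map with a large coefficient (e.g. Blumenthal 2021). Put $q=\mathcal E_0/b$ and $S_k=-\sum_{j<k}\cos\varphi_j$. By (10), $\mathcal E_k/b=q-S_k+o(1)$.

Give $q$ the Lebesgue measure. We claim that the distribution of $(q,\varphi_1,\dots,\varphi_n)$, restricted to $N\ge n$, converges to Lebesgue measure times independent uniform phases, restricted to $q<\min_{k\le n}S_k$.

For $n=0$ there is nothing to prove. Assume the claim for $n-1$. Up to $o(1)$, both survival and regularity at order $n$ are conditions on $(q,\varphi_1,\dots,\varphi_{n-1})$. The sets $q=S_k$ and $\sin\varphi_k=0$ have zero limiting measure. So the surviving values that are not regular have a limiting measure that vanishes as $\beta\to0$.

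Around each regular value, take the interval between consecutive points at which $\varphi_n$ is a multiple of $2\pi$. Any two such intervals coincide or have disjoint interiors. By Lemma 6 and Cauchy's estimate, $\varphi_n$ sweeps each interval at a rate that is constant up to a factor $1+o(1)$. The earlier variables change by only $o(1)$. Hence $\varphi_n$ is asymptotically uniform and independent of them, and the claim follows.

All estimates are uniform on $\mathcal G$. Because $\mathcal G$ is $\rho$-invariant, $\varphi_0$ is uniform and independent of $b$. The flux of triples with $N\ge n$ is therefore proportional to

$$(1+o(1))\,\|F\|_1\;\mathbb E\Big[\big(\min_{1\le k\le n}S_k\big)^+\Big].$$

Let $U_n=\max(0,S_1,\dots,S_n)$. Reversing the order of the steps shows that this expectation equals $\mathbb E[U_n-U_{n-1}]$. Kac's (1954) formula for independent, identically distributed, integrable steps is $\mathbb EU_n=\sum_{k\le n}\mathbb E[S_k^+]/k$. The steps are symmetric with characteristic function $J_0$, so the expectation is

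$$\frac{\mathbb E[S_n^+]}n=\frac1{\pi n}\int_0^\infty\frac{1-J_0(k)^n}{k^2}\,dk .$$

Dividing by the value $1/\pi$ at $n=1$ gives $p_n$. The central limit theorem gives $p_n\sim\frac12\sqrt{\pi/n}$. ∎

### 3.4 Correlating amplification factors and lifetimes

*Proof of (ii) and (iii).* Since $p_n\to0$, it suffices to treat regular orbits with a fixed number $n$ of excursions, and then let $\beta\to0$. All their energies satisfy $|\mathcal E_k|=\delta^{1+o(1)}$ for $1\le k\le n$.

Along a passage or excursion, physical time differs from the total advance of $t$ by $O(1)$. Hence

$$T=\sum_{k=1}^nT_o(-\mathcal E_k)+O(L^5)=\delta^{-3/2+o(1)}.$$

By (3) and Cauchy's estimate, the legs between $\Sigma_\pm$ and $R=L^3$ change the sizes of perturbations by at most powers of $L$. The same holds for the conversion to Cartesian coordinates at the end points. Such factors are $\delta^{o(1)}$.

*Lower bound on $A$.* Differentiate the final state on $\Sigma_+$ with respect to $\mathcal E_0$. By Lemmas 3 and 6 and Cauchy's estimate, the result is a displacement of the binary along its orbit by a phase $1/\Delta_n$, plus terms of size $o(1/\Delta_n)$. Thus $A\ge\delta^{-1-3n/2+o(1)}$.

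*Upper bound on $A$.* Let $\zeta=(\xi,Y)$, with $L_o$ now free to vary. Cauchy's estimate, applied to Lemmas 3 and 2, bounds the derivatives of the two maps:

| | $\partial_{\mathcal E}\mathcal E'$ | $\partial_\zeta\mathcal E'$ | $\partial_{\mathcal E}\zeta'$ | $\partial_\zeta\zeta'$ |
|---|---|---|---|---|
| passage | $C$ | $C\delta^{1-\eta}$ | $CL^5$ | $C$ |
| excursion | $C$ | $\delta^{3-o(1)}$ | $\delta^{-5/2-o(1)}$ | $C$ |

In the norm $|d\mathcal E|/\delta+|d\zeta|$, a passage expands by at most $\delta^{-o(1)}$ and an excursion by at most $\delta^{-3/2-o(1)}$. Converting to this norm costs one factor $1/\delta$.

The elapsed physical time varies by $O(1)$ on the same polydiscs, so its derivatives obey the bounds for $\zeta'$. This covers all perturbations that preserve $E$.

The remaining direction is generated by Newtonian scaling. It maps solutions to solutions, so it grows by at most $T$ times a power of $L$. Altogether $A\le\delta^{-1-3n/2-o(1)}$, which proves (ii).

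Finally, by (12), changing $\mathcal E_0$ by at most $4\Delta_n$ makes $\cos\varphi_n=-1$. By (10), the third body then remains bound after passage $n$. Since $\Delta_n=A^{-1+o(1)}$, this proves (iii). ∎

The proof also covers triples that start out bound, as they do in reversibility experiments. Fix $n_*$. Consider all triples that begin a passage, make $j\le n_*$ further excursions with $j\ge1$, and then dissolve with $E_o<L^{-5}$. Weight them by flux.

Time reversal identifies those with a given $j$ with the captured triples having $N\ge j$, followed through passage $j$. So $j$ has the limiting distribution $p_j/\sum_{i\le n_*}p_i$, and

$$\frac{\ln A}{\ln T}-\Big(j+\frac23\Big)\to0 .$$

For any $K\ge1$, the limiting fraction with $A>T^K$ is then $1-O(\sqrt{K/n_*})$. For large $n_*$, almost all of these triples amplify perturbations far more than Keplerian shear alone would.

## 4 Discussion and Conclusions

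### 4.1 Angular momentum dependence

The rise of the irreversible fraction found by BPZ has a rigorous counterpart at high angular momentum, where the fraction tends to one. A larger $L$ makes each energy kick exponentially weaker. A captured body is then bound exponentially weakly, and its return time is very sensitive to the previous kick. Each additional excursion multiplies the amplification by $\exp[(\frac32+o(1))\kappa L^3]$.

The number of excursions has a limiting distribution that does not depend on $L$. Its heavy tail gives, for large $\ln A_0/L^3$,

$$f_{\rm irr}\simeq\left(\frac{3\pi\kappa L^3}{8\ln A_0}\right)^{1/2}.$$

A power law in $A_0$ would decay exponentially in $\ln A_0/L^3$, whatever the dependence of its parameters on $L$. It therefore cannot describe this limit.

### 4.2 Dependence on astrophysical scale

The physical scale enters only through the threshold $A_0$, which BPZ place between $10^{31.8}$ and $10^{51.3}$. The limit of 100 percent holds for all these scales, provided the triple is followed until it dissolves.

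The lifetimes grow exponentially with $L^3$, however. Suppose we also require $T<T_{\max}$, with $\ln T_{\max}$ and $\ln A_0$ both proportional to $L^3$. By (ii), the limiting fraction is unchanged if $\ln T_{\max}>\frac32\kappa L^3$, and is zero if the inequality is reversed. The best choice of $L$ gives $p_n$, where $n$ is the smallest positive integer with

$$n+\frac23>\frac{\ln A_0}{\ln T_{\max}}.$$

Taking $T_{\max}$ to be a Hubble time, this suggests about 64 percent for the dust grains of BPZ and about 30 percent for their black holes. These two numbers are leading-order extrapolations to moderate $L$, and are not proved.

### 4.3 Future work

The theorem is asymptotic, and we have not estimated how large $L$ must be for a given accuracy. Its ensemble differs from the Plummer ensembles of BPZ, so it does not contradict their fits at $L\le0.19$. It also takes $L\to\infty$ at fixed $\ln A_0/L^3$, and so does not address $A_0\to\infty$ at fixed $L$.

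Arbitrary-precision integrations could test how quickly the fractions $1,\ 2/\pi,\ 0.525,\dots$ are approached. Extending the proof to unequal binary masses requires a substitute for the isosceles family used in Lemma 4.

## Data Availability

No simulations were performed and no data were generated.

## References

- Blumenthal A., 2021, Ergod. Theory Dyn. Syst., 41, 981
- Boekholt T. C. N., Portegies Zwart S. F., 2023, arXiv:2311.07651 (BPZ)
- Boekholt T. C. N., Portegies Zwart S. F., Valtonen M., 2020, MNRAS, 493, 3932
- Borwein J. M., Nuyens D., Straub A., Wan J., 2011, Ramanujan J., 26, 109
- Féjoz J., 2001, J. Differ. Equ., 175, 175
- Fontich E., Simó C., 1990, Ergod. Theory Dyn. Syst., 10, 295
- Guardia M., Martín P., Seara T. M., 2016, Invent. Math., 203, 417
- Guardia M., Paradela J., Seara T. M., Vidal C., 2021, J. Differ. Equ., 294, 143 (arXiv:2012.04696)
- Guardia M., Martín P., Paradela J., Seara T. M., 2022, arXiv:2207.14351
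- Hammersley J. M., 1961, Proc. Fourth Berkeley Symp. Math. Stat. Probab., 3, 17
- Heggie D. C., 1975, MNRAS, 173, 729
- Kac M., 1954, Duke Math. J., 21, 501
- Kustaanheimo P., Stiefel E., 1965, J. Reine Angew. Math., 218, 204
- Mushkin J., Katz B., 2020, MNRAS, 498, 665 (arXiv:2005.03669)
- Neishtadt A. I., 1984, J. Appl. Math. Mech., 48, 133
- Petrosky T. Y., 1986, Phys. Lett. A, 117, 328
- Roy A., Haddow M., 2003, Celest. Mech. Dyn. Astron., 87, 411
- Shevchenko I. I., 2010, Phys. Rev. E, 81, 066216 (arXiv:0907.1773)
- Urminsky D. J., Heggie D. C., 2009, MNRAS, 392, 1051
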